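\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsfonts,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\cost}{\mathrm{cost}}
\newcommand{\capa}{\mathrm{cap}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Weighted Completion Time with Precedences and\\ Arbitrary Job Sizes on Few Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study non-preemptive scheduling of jobs with arbitrary sizes, release dates and \textit{precedence constraints} on $m$ identical machines, so as to minimize the total weighted completion time. A variant of the Unique Games Conjecture rules out any ratio below $2$. A ratio of $2+\epsilon$ was known for one machine, and for unit jobs on a fixed number of machines. For arbitrary sizes, the best ratios known even without release dates were $3$ for $m=2$ and $3.387$ for $m\ge 4$.

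We give a polynomial time $(2+\epsilon)$-approximation algorithm for two machines, which is optimal under that conjecture. The same algorithm has ratio below $2.11$ for three machines and below $2.273$ for every fixed $m$. It builds on the method of shortening chains developed by Levey and Rothvoss and by Garg for the makespan of unit jobs.
\end{abstract}

\section{Introduction}
One of the basic min-sum problems in scheduling is the following. There are $m$ identical machines and a set $J$ of $n$ jobs. Job $j$ has an integer size $p_j\ge 1$, a release date $r_j\ge0$ and a weight $w_j\ge 0$. It must run without interruption on one machine, starting no earlier than $r_j$. There is also a partial order on the jobs, and $j\prec k$ means that $k$ may start only when $j$ is complete. We want to minimize $\sum_j w_jC_j$, where $C_j$ is the completion time of $j$. When $m$ is a constant, this problem is denoted $Pm|r_j,prec|\sum w_jC_j$.

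The case of one machine is understood. Hall, Schulz, Shmoys and Wein \cite{HSSW97} gave a $2$-approximation without release dates, and Sitters and Yang \cite{SY18} gave a $(2+\epsilon)$-approximation with them. Bansal and Khot \cite{BK09} showed that the factor $2$ cannot be improved under a variant of the Unique Games Conjecture. For parallel machines, Munier, Queyranne and Schulz \cite{MQS98,QS06} obtained the ratio $4$, and $4-2/m$ without release dates. Improving this is among the questions raised by Schuurman and Woeginger \cite[discussion of Open Problem 9]{SW99}. Li \cite{Li17} eventually obtained $2+2\ln 2+\epsilon\approx3.387$, and $1+\sqrt2$ for unit jobs.

When $m$ is a constant, much more is known about unit jobs. For the makespan, Levey and Rothvoss \cite{LR16} obtained a $(1+\epsilon)$-approximation from the Sherali-Adams hierarchy, and Garg \cite{Gar18} made it run in quasi-polynomial time. Recent preprints give exact polynomial time algorithms \cite{OAI26,Jan26}. The work closest to ours is that of Garg, Kulkarni and Li \cite{GKL19}. They carried the hierarchy approach over to the weighted completion time and obtained the optimal ratio $2+\epsilon$ for unit jobs. For non-preemptive jobs of arbitrary size, however, we know of no published algorithm that takes advantage of $m$ being a constant $m\ge2$. In particular, the best ratio for two machines has remained $4-2/m=3$.

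To see the difficulty, recall where the factors come from. Ordering the jobs by their completion times in a linear program (LP) loses a factor $2$ in the time during which all machines are busy. Chains of jobs cause further time during which some machines are idle. The methods of \cite{LR16,Gar18} produce a set of flexible jobs that can be used to fill such idle time. A unit job fits into any hole of a schedule. A job of arbitrary size may fit into none of them, and once started it can hold up a long chain of much smaller jobs. Kulkarni, Li, Tarnawski and Ye \cite{KLTY20} extended the makespan algorithm to arbitrary sizes by allowing preemption, and gave evidence that the method meets an obstacle without it.

\subsection{Our Result}
We show that for the weighted completion time one does not have to use the holes at all. For $m\ge 2$, let $u_m$ be the unique $u\ge 1$ with
\[ u^2=1+\Big(\frac{m-2}{1+(m-2)u}\Big)^2, \]
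and let $\rho_m=1+u_m$. Then $\rho_2=2$, $\rho_3<2.11$ and $\rho_4<2.17$. For every $m$ we have $u_m^2<1+1/u_m^2$, and so $\rho_m<1+\sqrt{(1+\sqrt5)/2}<2.273$.

\begin{theorem}\label{thm:main}
For all fixed $m\ge2$ and $\epsilon>0$, there is a deterministic polynomial time $(\rho_m+\epsilon)$-approximation algorithm for $Pm|r_j,prec|\sum w_jC_j$. In particular, there is a $(2+\epsilon)$-approximation algorithm for two machines.
\end{theorem}

The single machine lower bound carries over to every $m$ by routine padding, which we include in the Appendix.

\begin{theorem}\label{thm:lower}
Assume the hypothesis of Bansal and Khot \cite{BK09}. For all fixed $m$ and $\epsilon>0$, it is NP-hard to approximate $Pm|prec|\sum w_jC_j$ within $2-\epsilon$.
\end{theorem}

Under this hypothesis, the two theorems settle the approximability of the two machine problem. For $m\ge3$ they do not match, and the threshold lies between $2$ and $\rho_m$.

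\subsection{Overview of Our Algorithm}

\paragraph{Previous approach.} The algorithms of \cite{LR16,Gar18} cover the time horizon $[0,T]$ by a laminar family of intervals. Each job belongs to the smallest interval containing its fractional support. If the jobs of an interval contain a long chain, then conditioning on a single job pushes the whole chain into a smaller interval. This cannot happen often, because the total size of all jobs is at most $mT$. A light batch of levels then separates the \textit{bottom} jobs, each confined to a short interval, from the \textit{top} jobs, which have only short chains. The top jobs are finally fitted into the holes of a schedule of the bottom jobs. In Garg's algorithm a top job may leave its fractional support, provided that it respects its precedences with the bottom jobs.

We use all of these ideas. Their application to the weighted completion time is due to \cite{GKL19}. As in Li \cite{Li21} and Das and Wiese \cite{DW22}, we replace conditioning by guessing. We also use the reduction to a bounded horizon of Sitters and Yang \cite{SY18}, and their device of moving release dates past guessed jobs.

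\paragraph{Our approach.} Scale the short intervals to length $1$ and call them cells. We stretch every cell to a \textit{phase} of length $\theta=1+u$. The bottom jobs of a cell have chain length at most $1$. If their total size is $\beta$, list scheduling completes them within the phase on only about $\beta/u$ machines. We reserve these machines until the bottom jobs are done, and the top jobs get everything else. Thus a top job is never placed in a hole. The price is some idle time on the reserved machines, at most $\kappa\beta$ for a constant $\kappa<1$. When $m=2$, one reserved machine is enough and $\kappa=0$.

The top jobs are ordered by their mean processing time in an LP. Consider those that become available after time $r$ and have mean at most $t$. The classical argument \cite{HSSW97} bounds their total size by $2m(t-r)$, which leaves no room for idle time. Our main lemma refines this bound. In the LP, one unit of bottom work at time $y<t$ displaces \textit{more} than one unit of these top jobs, because top work done early is what allows top work after $t$. The surplus is proportional to $t-y$, and it pays for the idle time except when $y$ is close to $t$. The resulting condition is $u^2\ge1+\kappa^2$.

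Two issues remain. First, a few long jobs span many cells. They cannot be slowed down along with the cells, so they occupy a machine for the first $1/\theta$ of their stretched span and then give it back. We show that this uneven use of the machines requires no larger $\theta$. Second, top jobs cannot use the two end cells of their windows. We make up for this by inserting a few short \textit{breaks} between phases, placed so that a machine is free for them.

\section{Preliminaries on List Scheduling}
We take $\prec$ to be transitive, and we may assume that $r_j\le r_k$ whenever $j\prec k$. For a set $A$ of jobs, $p(A)$ and $w(A)$ are its total size and weight. The \textit{length} of a chain $j_1\prec\dots\prec j_s$ is its total size. We write $\cost(\sigma)$ for the weighted completion time of a schedule $\sigma$, and $x^+$ for $\max\{x,0\}$.

List scheduling starts a job whenever there is a free machine and a waiting job whose predecessors are complete. We need Graham's bound \cite{Gra66} for machines that become available at different times.

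\begin{lemma}\label{lem:list}
Let $A$ be a set of jobs, all released at time $0$, whose chains have length at most $\gamma$. On $h\ge1$ machines that become available at times $f_1,\dots,f_h\ge0$, list scheduling completes $A$ at a time $F$ with
\[ hF\le f_1+\dots+f_h+p(A)+(h-1)\gamma. \]
\end{lemma}
\begin{proof}
Start from the job that completes last, and repeatedly pass to the predecessor that completes last. This gives a chain. Whenever no job of this chain is running before time $F$, one of them is ready and waiting, so all available machines are busy. At the other times, which have total length at most $\gamma$, at most $h-1$ machines are idle.
\end{proof}

\section{Algorithm}
Fix a rational $u$ with $u_m\le u<2$, and put $\theta=1+u$ and $\kappa=\frac{m-2}{1+(m-2)u}$. Then
\begin{equation}\label{eq:param}
2\le\theta<3,\qquad 0\le\kappa<1,\qquad u^2\ge1+\kappa^2 .
\end{equation}
The decomposition of \cite{SY18}, which we adapt in the Appendix, reduces Theorem~\ref{thm:main} to the following statement.

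\begin{theorem}\label{thm:bounded}
Fix an integer $M\ge2$. Suppose we are given an instance and a number $T$ such that some schedule has makespan at most $T$. In polynomial time we can find a schedule $\sigma$ of makespan at most $40T$ such that
\[ \cost(\sigma)\le\theta\cdot\cost(\sigma^*)+40\,\frac TM\,w(J) \]
for every schedule $\sigma^*$ of makespan at most $T$.
\end{theorem}

From now on fix such a $\sigma^*$, with start times $S^*_j$ and completion times $C^*_j$. Note that $p(J)\le mT$. The algorithm tries all possibilities for the guesses below. It drops any guess that does not lead to a feasible schedule of makespan at most $40T$, and returns the cheapest schedule found. It is therefore enough to analyze one good guess.

\paragraph{Laminar Family.} Let $H=T/M$ and $K=mM$. For $\ell=0,\dots,K$, level $\ell$ divides $(0,T]$ into intervals of length $H/K^\ell$. The last level has $\hat N=MK^K$ intervals. Let $\delta=H/(2\hat N^2)$. A job is \textit{big} if $p_j>\delta$ and \textit{small} otherwise.

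When we \textit{work at level $\ell$}, we rescale all times and sizes, including $T$, $H$ and $\delta$, so that the intervals of that level have length $1$. These intervals are then called \textit{cells}, and cell $i$ is $(i-1,i]$.

\paragraph{Windows.} Each job $j$ will get a \textit{window} $[a_j,b_j]$ with integer endpoints. The \textit{inner interval} of a big job $k$ is $I_k=(a_k+1,b_k-1]$, which may be empty. A cell is \textit{full} if it lies in the inner intervals of at least $m$ big jobs.

\paragraph{Algorithm.} There are four steps.

\begin{enumerate}
\item \textbf{Step 1: Reducing chain length by guessing}

Work at level $K$. Guess a set $P$ of at most $4mM\hat N^3$ \textit{pivots} that contains all big jobs. For each $k\in P$, guess $a^*_k=\lfloor S^*_k\rfloor$ and $b^*_k=\lceil C^*_k\rceil$. For every job $j$:
\begin{itemize}
\item let $a_j$ be the largest among $\lfloor r_j\rfloor$, the values $b^*_k-1$ for pivots $k\prec j$, and $a^*_j$ if $j\in P$;
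\item let $b_j$ be the smallest among $\hat N$, the values $a^*_k+1$ for pivots $k\succ j$, and $b^*_j$ if $j\in P$.
\end{itemize}
Determine the full cells, and raise each $a_j$ to the least $a\ge a_j$ such that $(a,a+1]$ is not full.

Now guess a level $\ell\in\{1,\dots,K\}$, round all windows outwards to the endpoints of level $\ell$, and work at level $\ell$ from here on. Let $N$ be the number of cells. In the new unit,
\begin{equation}\label{eq:units}
T=N,\qquad H=mN/K,\qquad 1\le K\le H.
\end{equation}
The multiples of $K$ in $(0,N)$ are the \textit{coarse points}. Job $j$ is called
\begin{itemize}
\item \textit{bottom} if $b_j=a_j+1$;
\item \textit{top} if it is small and $(a_j,b_j)$ contains a coarse point;
\item \textit{long} if it is big, $(a_j,b_j)$ contains a coarse point, and $b_j-a_j\ge5$;
\item \textit{middle} otherwise.
\end{itemize}
The top and middle jobs together are the \textit{floating} jobs.

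\item \textbf{Step 2: Computing deadlines}

Let $B_i$ be the set of bottom jobs with $b_j=i$, and let $\beta_i=p(B_i)$. Let $\lambda_i$ be the number of long jobs whose inner interval contains cell $i$. Solve the following LP. It has a variable $x_{ji}\ge0$ for each floating job $j$ and each cell $i$ in its window, and $\mu_j$ stands for $\sum_i(i-\frac12)x_{ji}$.
\begin{equation}\label{lp}
\begin{aligned}
\min\ \textstyle\sum_j w_j\mu_j\qquad\text{s.t.}\qquad \textstyle\sum_i x_{ji}&=1&&\forall j\\
\textstyle\sum_j p_jx_{ji}&\le m-\lambda_i-\beta_i&&\forall i\\
\mu_j&\le\mu_k&&\forall j\prec k
\end{aligned}
\end{equation}
Give each floating job the deadline $d_j=\min\{b_j-1,\ K\lceil\mu_j/K\rceil\}$.

\item \textbf{Step 3: Distributing the jobs among stages}

The schedule is a sequence of \textit{stages}, ordered by \textit{position}. There is a \textit{phase} $i$ at position $i-\frac12$ for $i=1,\dots,N$, and a \textit{break} $g$ at position $g$ for $g=1,\dots,N-1$.

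The jobs of $B_i$ go to phase $i$. A long job $k$ is \textit{active} in the phases that correspond to the first $q_k=\lfloor|I_k|/\theta\rfloor\ge1$ cells of $I_k$. Let $\lambda'_i\le\lambda_i$ be the number of long jobs active in phase $i$. Break $g$ is \textit{blocked} if $m$ long jobs are active in both phase $g$ and phase $g+1$.

Phase $i$ has capacity
\[ \capa_i=\theta(m-\lambda'_i)-(1+\kappa)\beta_i . \]
Breaks start with capacity $0$. For each coarse point $g$, add $6m$ to the capacity of the last unblocked break at or before $g$, if there is one. For each middle job $j$, add $p_j$ to the capacity of break $a_j+1$.

Sort the floating jobs by deadline, breaking ties by a linear extension of $\prec$. Go through the stages in order. At position $z$, take the unassigned floating jobs with $a_j+1\le z$ in sorted order. Assign them to the stage one by one, as long as the total size of its floating jobs is strictly below its capacity.

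\item \textbf{Step 4: Running the stages}

Phase $1$ begins at time $1$, and every later stage begins when the previous one ends. A long job starts at the beginning of its first active phase. Its machine is reserved for it until the end of its last active phase.

\begin{enumerate}[label=(\roman*)]
\item In phase $i$, there are $m-\lambda'_i$ machines not reserved for long jobs. If $B_i\ne\emptyset$, run list scheduling for $B_i$ on
\[ h_i=\max\{1,\lceil(\beta_i-1)/u\rceil\} \]
of them. Run list scheduling for the floating jobs of the phase on all $m-\lambda'_i$ machines, where those $h_i$ machines become available only when all of $B_i$ is complete. The phase lasts for time at least $\theta$. It ends as soon after that as its bottom jobs, its floating jobs, and the long jobs for which it is the last active phase are all complete.
\item In a break, run its jobs one after another, in an order consistent with $\prec$, on a machine not reserved for a long job.
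\end{enumerate}
\end{enumerate}

\section{Analysis}
We prove Theorem~\ref{thm:bounded} in three parts. First we show that a good guess exists. Next we show that the stages have enough capacity for every floating job to meet its deadline. Finally we show that the schedule is feasible and bound its completion times.

\subsection{Bounding number of guesses}
Since $M$, $K$ and $\hat N$ are constants, Step 1 has polynomially many guesses. The other steps take polynomial time for each of them. The next lemma shows that the allowed number of pivots suffices.

\begin{lemma}\label{lem:windows}
For some guess, the windows at the end of Step 1 have the following properties.
\begin{enumerate}[label=(W\arabic*)]
\item $a_j\le S^*_j$, $C^*_j\le b_j$ and $r_j<a_j+1$. If $j$ is big, then $a_j=\lfloor S^*_j\rfloor$ and $b_j=\lceil C^*_j\rceil$.
\item If $j\prec k$, then $a_j\le a_k$ and $b_j\le b_k$. If moreover $j$ or $k$ is big, then $b_j\le a_k+1$.
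\item Every chain of small jobs with $b_j-a_j\ge2$ has length at most $H/N$.
\item For every job $j$, the cell $(a_j,a_j+1]$ is not full.
\item The jobs for which $(a_j,b_j)$ contains an integer but no coarse point have total size at most $H$.
\end{enumerate}
\end{lemma}
\begin{proof}
Work first at level $K$, and suppose the values $a^*_k,b^*_k$ are correct. For a pivot $k\prec j$ we have $b^*_k-1<C^*_k\le S^*_j$. For a pivot $k\succ j$ we have $C^*_j\le S^*_k<a^*_k+1$. This gives (W1), and shows that every pivot $k$ has window $[a^*_k,b^*_k]$. Property (W2) follows from the definition of the windows, transitivity, and $a^*_k<b^*_k$.

We now choose $P$. Start with the big jobs, of which there are at most $mT/\delta$. Adding pivots can only shrink windows. For each integer $0<g<\hat N$ in turn, call a small job \textit{undecided} if $a_j<g<b_j$. Suppose there is a chain of undecided jobs of length more than $2\delta$. Add to $P$ the last job of the chain with $C^*_j\le g$ and the first one with $S^*_j\ge g$, where these exist. By (W2), all jobs of the chain with $C^*_j\le g$ now have $b_j\le g$, and all those with $S^*_j\ge g$ have $a_j\ge g$. At most one job of the chain is of neither kind, and it is small. So the total size of the undecided jobs drops by more than $\delta$, and this step is repeated at most $mT/\delta$ times for each $g$. In all, $|P|\le2\hat NmT/\delta=4mM\hat N^3$.

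A small job with $b_j-a_j\ge2$ is undecided for some $g$. Hence a chain of such jobs has length at most $2\delta\hat N=H/\hat N$, which gives (W3) for every $N\le\hat N$.

Next we raise the $a_j$. In $\sigma^*$, a big job runs throughout its inner interval. The cell in which $j$ starts is not in the inner interval of $j$, and $j$ runs for a positive time in it. So this cell is not full, and the new $a_j$ is still at most $\lfloor S^*_j\rfloor$. In particular, the windows of big jobs do not change. Raising is a monotone map, so (W1)--(W3) are kept, and now (W4) holds.

Rounding outwards to any level keeps (W1)--(W3). It also keeps (W4), because a full cell of that level consists of full cells of level $K$. Finally, let $U_\ell$ be the set of jobs whose open window contains an endpoint of level $\ell$. Then $U_0\subseteq\dots\subseteq U_K$, so some $\ell\ge1$ has $p(U_\ell\setminus U_{\ell-1})\le mT/K=H$. This level satisfies (W5).
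\end{proof}

Fix this guess for the rest of the analysis. We record a few consequences, including that the algorithm is well defined.

\begin{observation}\label{obs:basic}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There are at most $H$ long jobs, and the middle jobs have total size at most $5H$.
\item LP \eqref{lp} is feasible, with value at most $\sum_{j\text{ floating}}w_j(C^*_j+\frac12)$. Also $\beta_i\le m-\lambda_i$ and $0\le\capa_i\le\theta m$ for all $i$.
\item For every floating job $j$, break $a_j+1$ is unblocked. Hence blocked breaks receive no jobs.
\item For floating $j$ we have $a_j+1\le d_j\le b_j-1$ and $\mu_j-1\le d_j\le\mu_j+K$. If $j\prec k$ are floating, then $d_j\le d_k$. If $j$ is a top job, then $[a_j+1,d_j]$ contains a coarse point.
\end{enumerate}
\end{observation}
\begin{proof}
(a) By (W1), a big job with a coarse point in $(a_j,b_j)$ runs across that point in $\sigma^*$. So there are at most $mN/K=H$ such jobs. Those among them that are not long have size at most $4$. The remaining middle jobs are covered by (W5).

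(b) Let $x_{ji}$ be the fraction of $j$ that $\sigma^*$ processes in cell $i$. In that cell $\sigma^*$ also processes all of $B_i$, and keeps $\lambda_i$ machines busy with long jobs. So $x$ is feasible, and it has $\mu_j\le C^*_j+\frac12$. The bounds on $\capa_i$ follow from $\beta_i\le m-\lambda'_i$ and $1+\kappa\le\theta$.

(c) If break $a_j+1$ were blocked, the cell $(a_j,a_j+1]$ would be full, contrary to (W4). So blocked breaks have capacity $0$.

(d) The inequalities follow from $b_j-a_j\ge2$ and $a_j+\frac12\le\mu_j\le b_j-\frac12$. Monotonicity follows from (W2) and the LP. For a top job, either $d_j$ is itself a coarse point, or $d_j=b_j-1$ and $[a_j+1,d_j]$ contains every integer of $(a_j,b_j)$.
\end{proof}

\subsection{Bounding total size of the floating jobs}
We start with an inequality that will account for a single machine. This is the only place where we use $u^2\ge1+\kappa^2$.

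\begin{claim}\label{claim:phi}
For all $0\le\alpha\le1$ and $\zeta\ge0$,
\[ \Phi(\alpha,\zeta):=\int_\alpha^1\big(1+\max\{us,\kappa\}\big)\,ds+\int_\zeta^\infty(1-us)^+\,ds+\min\{\theta\alpha,\alpha+\zeta\}\ \le\ \theta. \]
\end{claim}
\begin{proof}
As a function of $\zeta$, $\Phi$ is nondecreasing up to $\zeta=u\alpha$ and nonincreasing afterwards. So it suffices to bound
\[ F(\alpha)=\Phi(\alpha,u\alpha)=1+\int_\alpha^1\max\{us,\kappa\}\,ds+u\alpha+\frac{\big((1-u^2\alpha)^+\big)^2}{2u}. \]
Its derivative is $F'(\alpha)=\min\{u,u^3\alpha\}-\max\{u\alpha,\kappa\}$. Since $\kappa<1\le u$, this is at most $0$ when $u^3\alpha\le\kappa$, and at least $0$ otherwise. Hence $F$ is largest at an endpoint. We have $F(1)=1+u$, and by \eqref{eq:param},
\[ F(0)=1+\frac u2+\frac{\kappa^2}{2u}+\frac1{2u}\le1+u. \qedhere\]
\end{proof}

The following is the main lemma.

\begin{lemma}\label{lem:volume}
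Let $0\le r<t\le N$ be integers. Let $S$ be a set of floating jobs with $a_j\ge r$ and $\mu_j\le t$ for all $j\in S$. Then $p(S)\le\sum_{i=r+1}^t\capa_i$.
\end{lemma}
\begin{proof}
Let $L=t-r$. For $y$ in cell $i$, put $c(y)=\sum_{j\in S}p_jx_{ji}$, $\beta(y)=\beta_i$ and $\lambda(y)=\lambda_i$. Let all three be $0$ for $y>N$. The LP gives $c+\beta+\lambda\le m$, and $c$ vanishes up to time $r$. For $y>r$ define
\[ \omega(y)=\Big(1+\frac{u(t-y)}L\Big)^+,\qquad
\bar\omega(y)=\begin{cases}\max\{\omega(y),1+\kappa\}&\text{if }y\le t,\\ \omega(y)&\text{if }y>t.\end{cases} \]
We have $\int c=p(S)$ and $\int(t-y)c(y)\,dy=\sum_{j\in S}p_j(t-\mu_j)\ge0$. Therefore $p(S)\le\int_r^\infty\omega c$.

For a long job $k$, let $e_k$ be $\theta$ times the number of its active phases among $r+1,\dots,t$. By the definition of $\capa_i$, it is enough to show
\begin{equation}\label{eq:goal}
\int_r^\infty\omega c+(1+\kappa)\int_r^t\beta+\sum_{k\text{ long}}e_k\ \le\ \theta mL.
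\end{equation}
We claim that
\begin{equation}\label{eq:ek}
e_k\le\min\big\{\theta\,|I_k\cap(r,t]|,\ |I_k\cap(r,\infty)|\big\}.
\end{equation}
The first bound holds because the active phases correspond to cells of $I_k$. For the second, suppose that exactly $v$ cells of $I_k$ end by time $r$. The active cells are the first $q_k$ cells of $I_k$, and $\theta q_k\le|I_k|$. So $e_k\le\theta(q_k-v)^+\le|I_k|-v$.

Let $Z$ be the set of long jobs with $t\in I_k$, so that $|Z|\le m$. Let $\nu(y)$ be the number of $k\in Z$ with $y\in I_k$. For a long job $k\notin Z$, the interval $I_k$ lies entirely before $t$ or entirely after $t$. In both cases \eqref{eq:ek} gives $e_k\le|I_k\cap(r,t]|$. Thus $\sum_{k\notin Z}e_k\le\int_r^t(\lambda-\nu)$.

On $(r,t]$ we have
\[ \omega c+(1+\kappa)\beta+(\lambda-\nu)\le\bar\omega\,(c+\beta+\lambda-\nu)\le\bar\omega\,(m-\nu), \]
and after $t$ we have $\omega c\le\bar\omega\,(m-\nu)$. So the left side of \eqref{eq:goal} is at most
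\[ \int_r^\infty\bar\omega\,(m-\nu)+\sum_{k\in Z}e_k
=(m-|Z|)\int_r^\infty\bar\omega\ +\ \sum_{k\in Z}\Big(\int_{(r,\infty)\setminus I_k}\bar\omega+e_k\Big). \]
Substituting $s=|t-y|/L$ gives $\int_r^\infty\bar\omega=L\,\Phi(0,0)$. For $k\in Z$, write $I_k\cap(r,\infty)=(t-\alpha L,\,t+\zeta L]$. By \eqref{eq:ek} and the same substitution, the term of $k$ is at most $L\,\Phi(\alpha,\zeta)$. Claim~\ref{claim:phi} now bounds the total by $\theta mL$.
\end{proof}

\begin{lemma}\label{lem:edf}
Step 3 assigns every floating job $j$ to a position in $[a_j+1,d_j]$. If $j\prec k$ are floating, then the position of $j$ is at most that of $k$.
\end{lemma}
\begin{proof}
Suppose that $j$ is not assigned to any position up to $t=d_j$. Call a floating job \textit{urgent} if its deadline is at most $t$. Call a stage \textit{saturated} if the urgent jobs assigned to it have total size at least its capacity. Urgent jobs come first in the sorted order. So after an unsaturated stage at position $z$, no urgent job $k$ with $a_k+1\le z$ is left.

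Let $z$ be the last unsaturated position up to $t$, or $z=0$ if there is none. Let $S$ consist of $j$ and the urgent jobs assigned to positions in $(z,t]$. Put $r=\min_{k\in S}(a_k+1)$. Then $z<r\le t$, so all stages in $[r,t]$ are saturated by jobs of $S\setminus\{j\}$. Hence $p(S)$ is strictly more than the total capacity of these stages.

We show that this is impossible. Each middle job $k\in S$ has added $p_k$ to the capacity of break $a_k+1\in[r,t]$. The top jobs $k\in S$ have $a_k\ge r-1$ and $\mu_k\le t+1\le N$. By Lemma~\ref{lem:volume}, their total size is at most
\[ \sum_{i=r}^{t+1}\capa_i\le\sum_{i=r+1}^t\capa_i+6m, \]
and the phases $r+1,\dots,t$ have their positions in $[r,t]$. If $S$ contains a top job at all, then $[r,t]$ contains a coarse point by Observation~\ref{obs:basic}(d). Break $r$ is unblocked by Observation~\ref{obs:basic}(c), so the capacity $6m$ of that coarse point was added to a break in $[r,t]$. Thus $p(S)$ is at most the total capacity of the stages in $[r,t]$, a contradiction.

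For the second statement, note that $a_j\le a_k$ and that $j$ comes before $k$ in the sorted order.
\end{proof}

\subsection{Bounding completion times}
Let $A_i$ be the set of floating jobs assigned to phase $i$, and let $\gamma_i$ be the maximum length of a chain in $A_i$. The next lemma explains the choice of $\kappa$.

\begin{lemma}\label{lem:phase}
Phase $i$ has enough machines for Step 4, and completes $B_i\cup A_i$ within time $\theta+\gamma_i$ of its beginning.
\end{lemma}
\begin{proof}
Let $m'=m-\lambda'_i$. If $m'=0$, then $\beta_i=\capa_i=0$ and there is nothing to run. So let $m'\ge1$.

Suppose $B_i\neq\emptyset$, and write $h=h_i$. Then $h\le\lceil\beta_i\rceil\le m'$. Since $\sigma^*$ runs $B_i$ inside one cell, its chains have length at most $1$. By Lemma~\ref{lem:list}, $B_i$ is complete after a time $f$ with $hf\le\beta_i+h-1$. Hence $f\le1+(\beta_i-1)/h\le\theta$. If $h\ge2$, then $\beta_i>1+(h-1)u$. As $\beta_i\le m$ and $u\ge1$, this forces $h-1\le m-2$, and so
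\[ \frac{h-1}{\beta_i}\le\frac{h-1}{1+(h-1)u}\le\frac{m-2}{1+(m-2)u}=\kappa. \]
For every $h$ we therefore have $hf\le(1+\kappa)\beta_i$. If $B_i=\emptyset$, the same holds with $h=f=0$.

The size of $A_i$ exceeds $\capa_i$ by at most the size of one job, so $p(A_i)\le\capa_i+\gamma_i$. By Lemma~\ref{lem:list}, $A_i$ is complete after a time $F$ with
\[ m'F\le(1+\kappa)\beta_i+\capa_i+\gamma_i+(m'-1)\gamma_i=m'(\theta+\gamma_i).\qedhere \]
\end{proof}

\begin{lemma}\label{lem:feasible}
The schedule is feasible.
\end{lemma}
\begin{proof}
At most $m$ long jobs are active in any phase, so each finds a machine. The other jobs have machines by Lemma~\ref{lem:phase} and Observation~\ref{obs:basic}(c). Phase $i$ begins at time at least $i$, and no job $j$ is placed in a stage before phase $a_j+1$. So by (W1), every job is released when its stage begins.

Now let $j\prec k$. Every job runs at positions in $[a+\frac12,b-\frac12]$, where $[a,b]$ is its window. A floating job runs in $[a+1,b-1]$, and a long job in $[a+\frac32,b-\frac32]$.
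\begin{itemize}
\item If $j$ or $k$ is long, then $b_j\le a_k+1$ by (W2). So $j$ ends in a stage strictly before the one in which $k$ starts.
\item If $j$ is bottom and $k$ is floating, the position of $j$ is $a_j+\frac12<a_k+1$.
\item If $j$ is floating and $k$ is bottom, the position of $k$ is $b_k-\frac12>b_j-1$.
\item If both are bottom or both are floating, the position of $j$ is at most that of $k$, by (W2) or Lemma~\ref{lem:edf}. Within a stage, Step 4 respects their order.\qedhere
\end{itemize}
\end{proof}

\begin{lemma}\label{lem:time}
For every integer $1\le g\le N$, all stages at positions up to $g$ have ended by time $\theta g+30H$.
\end{lemma}
\begin{proof}
There are $g$ phases up to position $g$. We bound all the time spent beyond $\theta$ per phase.
\begin{itemize}
\item The initial delay is $1\le H$.
\item By (W3), $\gamma_i$ is at most $H/N$ plus the size of the middle jobs in $A_i$. Hence $\sum_i\gamma_i\le6H$.
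\item A long job has $p_k\le|I_k|+2<\theta q_k+5$, and every phase lasts at least $\theta$. So it prolongs its last active phase by at most $5$. This adds at most $5H$ in total.
\item The breaks have total capacity at most $6mN/K+5H=11H$. Each break exceeds its capacity by at most one job. This job is either a top job, of size at most $H/N$ by (W3), or a middle job. So the breaks take time at most $17H$.
\end{itemize}
The sum of these terms is $29H$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:bounded}]
By Lemmas~\ref{lem:feasible} and~\ref{lem:time}, the schedule is feasible and has makespan at most $\theta T+30H\le40T$. A bottom job runs in phase $a_j+1\le C^*_j+1$. A long job is complete by the end of phase $b_j-1\le C^*_j$. So each of these has $C_j\le\theta(C^*_j+1)+30H$. By Lemma~\ref{lem:edf}, a floating job has
\[ C_j\le\theta d_j+30H\le\theta(\mu_j+K)+30H. \]
Summing with weights, and using Observation~\ref{obs:basic}(b) and \eqref{eq:units}, we get
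\[ \cost(\sigma)\le\theta\cdot\cost(\sigma^*)+\big(\theta(K+1)+30H\big)w(J)\le\theta\cdot\cost(\sigma^*)+40H\,w(J).\qedhere \]
\end{proof}

\section{Conclusion and Open Problems}
We obtained the ratio $2+\epsilon$ for non-preemptive jobs of arbitrary size on two machines, and a ratio below $2.273$ on any fixed number of machines. The main open problem is whether $2+\epsilon$ is possible for every fixed $m\ge3$. Our only loss beyond $2$ is the idle time on the machines reserved for bottom jobs. One could try to reduce it by running the bottom jobs ahead of their phases on fewer machines, or by finding out which holes the top jobs can use.

The degree of our polynomial running time depends on $m$ and is doubly exponential in $1/\epsilon^2$. It would be interesting to obtain the same ratios in time $f(m,\epsilon)\cdot n^{O(1)}$.

Finally, our method needs $m$ to be small, because the number of pivots grows with $m$. The approximability of the problem when $m$ is part of the input remains open.

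\section{Appendix}
We first derive Theorem~\ref{thm:main} from Theorem~\ref{thm:bounded}. The argument adapts the decomposition that Sitters and Yang \cite{SY18} gave for one machine. It uses one outside result: there is a polynomial time $4$-approximation algorithm for $P|r_j,prec|\sum w_jC_j$ \cite{MQS98,QS06}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $0<\epsilon\le\frac12$ be rational, and choose $u\le u_m+\epsilon$. Compute a $4$-approximate schedule $\sigma^0$, with completion times $C^0_j\ge1$. Let $s=\lceil1300/\epsilon^2\rceil$. For a shift $a\in\{0,\dots,s-1\}$ and $q=0,1,\dots$, put
\[ t_q=2^{a+(q-1)s},\qquad J_q=\{j:\ t_q<C^0_j\le t_{q+1}\},\qquad T_q=2t_{q+1}/\epsilon. \]
The sets $J_q$ partition $J$, and no job precedes a job of an earlier set.

Fix an optimal schedule, with completion times $C^{\OPT}_j$. From it we build a schedule of $J_q$ alone. Keep the jobs of $J_q$ that it completes by time $t_{q+1}/\epsilon$. Run the other jobs of $J_q$ as in $\sigma^0$, delayed by $t_{q+1}/\epsilon$. This schedule is feasible, has makespan at most $T_q$, and completes each $j\in J_q$ by time $(1+\epsilon)C^{\OPT}_j$.

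Apply Theorem~\ref{thm:bounded} to each nonempty $J_q$, with $T=T_q$ and $M=\lceil80\cdot2^s/\epsilon\rceil$. The additive error is at most $t_q\,w(J_q)$. Run the resulting schedules one after another. This delays the schedule of $J_q$ by at most $\sum_{q'<q}40T_{q'}\le160\,t_q/\epsilon$. If $q(j)$ denotes the index with $j\in J_{q(j)}$, the total cost is at most
\[ \theta(1+\epsilon)\OPT+\frac{161}\epsilon\sum_jw_j\,t_{q(j)}. \]
As $a$ varies, $t_{q(j)}$ runs through the $s$ largest powers of $2$ below $C^0_j$. Its average is therefore less than $2C^0_j/s$. So for some $a$ the last term is at most $\frac{161\cdot8}{\epsilon s}\OPT\le\epsilon\,\OPT$. Trying all shifts gives the ratio $\theta(1+\epsilon)+\epsilon\le\rho_m+5\epsilon$, and it remains to rescale $\epsilon$.
\end{proof}

For the lower bound we use the following result. Under the hypothesis of Bansal and Khot, $1|prec|\sum w_jC_j$ is NP-hard to approximate within any constant below $2$ \cite{BK09}, and this remains true for unit jobs \cite{Woe03}.

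\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Take a single machine instance with unit jobs and optimum $Z$, and let $Q$ be a large constant. Replace each job $j$ by $mQ$ unrelated unit jobs of weight $0$, all preceding one unit job $j'$ of weight $w_j$. If $j\prec k$, let $j'$ precede all the jobs that replace $k$.

Following an optimal order of the original jobs gives an $m$-machine schedule of cost $(Q+1)Z$. Conversely, take any $m$-machine schedule of cost $Y$, and sort the original jobs $j$ by the completion time of $j'$. This order respects $\prec$. If $j$ is in place $i$, then $j'$ completes no earlier than time $iQ$, so the order has cost at most $Y/Q$. Hence a $(2-\epsilon)$-approximation on $m$ machines gives a $(2-\epsilon)(1+1/Q)$-approximation on one machine. For $Q\ge2/\epsilon$, this ratio is below $2$.
\end{proof}

\end{document}
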